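\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\one}{\mathbf{1}}

\title{Kolmogorov Risk and Donsker's Theorem\\ under Communication Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The empirical distribution function of $N$ observations has uniform error of order $N^{-1/2}$. We determine what remains of this guarantee when the data are split over $m$ machines, each holding $n=N/m$ observations and allowed to transmit $b$ bits. For bounded densities on the unit interval and all $m,n,b$, the minimax risk in Kolmogorov distance is of order
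\[
\frac1{\sqrt N}\Big(1+\frac{(\log n)^{3/2}}{\sqrt b}+\frac{(\log N)^{3/2}}{2^{b/2}}\Big)+\frac1{mb}.
\]
The lower bound allows arbitrary interaction, while the upper bound needs one round and no shared randomness. In dimension $d$ the same result holds with exponent $d+1/2$, provided that the total budget exceeds $\sqrt N$ by a power of $\log N$. We also obtain a distributed Donsker theorem. On the unit interval, the empirical distribution function can be reproduced up to $o(N^{-1/2})$ if and only if $b\gg(\log n)^3$, $2^b\gg(\log N)^3$ and $mb\gg\sqrt N$.
\end{abstract}

\section{Distributed estimation of a distribution function}

Quantiles, rank statistics, confidence bands and Kolmogorov--Smirnov tests are all computed from the empirical distribution function. Their classical theory rests on two facts. The uniform error of this function is of order $N^{-1/2}$ \citep{dkw,kiefer}, and the rescaled error converges to a Gaussian process \citep{donsker}. Both facts presuppose that the sample is available in one place.

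We consider instead $m$ machines with $n$ independent observations each. Every machine may release $b$ bits, and the estimator has to be computed from these bits alone. We ask how large the Kolmogorov risk then is, and for which budgets the two classical facts survive.

The cost of communication has been determined for many parametric models \citep{zhang,braverman,bho,caiwei}. It has also been studied for the estimation of a density or regression function \citep{zhu,svz,acst,zs,yuan}, often up to logarithmic factors. These works do not answer our question. Once the total budget is large enough to describe the answer, the whole effect of the constraint on the Kolmogorov risk is logarithmic, and it comes from many resolution levels at once. \citet{huangyi} study distributed range counting, but for arbitrary data sets rather than random samples.

The closest results concern privacy. For locally private data on $K$ ordered points, with one observation per user and constant accuracy, hierarchical histograms need $O(\log^3K)$ users \citep{cormode,aamand}, and \citet{enu} prove a non-interactive lower bound of order $\log^2K$. \citet{liu} show that the locally private risk in integrated squared error is of order $(\log N)^2/N$, using an information budget shared between scales. For a trusted curator, \citet{bdl} and \citet{hl} determine the uniform error of private prefix sums. Under bit constraints, the order of the Kolmogorov risk has to our knowledge remained open, even for $d=n=b=1$.

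In this paper we find this order. Our starting point is the method of \citet{zs}, which builds on \citet{svz}. They perturb the model by wavelets with disjoint supports at one resolution level and show that the budget limits the total information about the coefficients. For the upper bound they assign different coefficients to different blocks of machines. We stack such sieves over all levels, so that the levels compete for the same bits. To convert the uniform loss into a sum over coefficients we use a recursion for maxima along a tree, taken from \citet{bdl}; see also \citet{hl}. The new steps are an argument that links this recursion to Fisher information in every dimension, and a protocol that matches the resulting bound both where cells contain many observations and where they are mostly empty.

Section \ref{sec:main} states the results, Section \ref{sec:ex} gives examples of their use, and Section \ref{sec:concl} lists what remains open. The proofs are in Sections \ref{sec:plow}--\ref{sec:pdon}. Three lemmas on estimating the mass of a single cell are collected in Section \ref{sec:aux}.

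\subsection{Notation}
The dimension $d\ge1$ and a density bound $A\ge2$ are fixed. The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on $d$ and $A$. We write $N=mn\ge2$ and $L=\lceil\log_2N\rceil$. For $x\in[0,1)^d$ we put $[0,x)=\prod_a[0,x_a)$, and $\|g\|$ is the supremum of $|g|$ over $[0,1)^d$. The volume of a box $R$ is $|R|$.

\section{Main results}\label{sec:main}

Let $\cP$ be the set of distributions on $[0,1)^d$ with a density bounded by $A$. Machine $k$ observes $X^{(k)}=(X^{(k)}_1,\dots,X^{(k)}_n)$, and all $N$ observations are independent with law $P\in\cP$. Let $F(x)=P([0,x))$, and let $F_N$ be its empirical version based on all the data. Some restriction on $P$ is needed: finitely many bits cannot locate an arbitrary point mass.

In a \emph{blackboard protocol} the machines write bits on a public board, one at a time. The bits already written determine who writes next. A machine chooses its bit using its data, the board and private randomness, and it writes at most $b\ge1$ bits along every possible run. A random seed independent of the data may be shared by all. The estimator is any function of the transcript $Y$ and the seed. In a \emph{one-round protocol} each machine sends $b$ bits that depend only on its own data and private randomness.

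The rates are expressed through
\begin{equation}\label{eq:rate}
\delta=\frac{(\log n)^{d+1/2}}{\sqrt b}+\frac{(\log N)^{d+1/2}}{2^{b/2}},\qquad
\epsilon_{n,m,b}=\frac{1+\delta}{\sqrt N}+\frac1{mb}.
\end{equation}
The quantity
\[
\epsilon_{n,m,b}^{-2}\asymp\min\Big\{N,\ \frac{Nb}{(\log n)^{2d+1}},\ \frac{N2^b}{(\log N)^{2d+1}},\ (mb)^2\Big\}
\]
plays the role for Kolmogorov loss that the bit adjusted sample size of \citet{zs} plays for $L_2$-loss.

The four terms have the following meaning. The first is the centralized sample size. The second comes from partitions into fewer than $n$ cells, where a machine needs about one bit per cell. The third comes from much finer partitions, where most cells are empty and $b$ bits can name one occupied cell out of $2^b$. The last reflects the length of a description of $F$. If $\ell$ resolutions are involved in each coordinate, the budget is divided among $\ell^d$ scales, the errors of these scales add up, and the supremum over $x$ costs one more factor $\ell$ in the squared error. This explains the exponent $2d+1$.

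\subsection{Lower bounds}

Fix $\ell\ge1$. The $4$-adic intervals of generation $g$ are the intervals $4^{-g}[i,i+1)\subset[0,1)$. For such an interval $I$, with quarters $I_1,\dots,I_4$ from left to right, put
\[
h_I=\one_{I_1}-\one_{I_3},\qquad u_I=\one_{I_2}-\one_{I_4}.
\]
Let $R$ range over all products of $d$ intervals of generations $0,\dots,\ell-1$, and let $h_R,u_R$ be the corresponding tensor products. Each of the systems $(h_R)$ and $(u_R)$ is orthogonal, with mean zero and squared norms $2^{-d}|R|$. Our sieve consists of the densities
\begin{equation}\label{eq:sieve}
f_\theta=1+\sum_R\theta_R\frac{h_R}{|R|},\qquad|\theta_R|\le4^{-d\ell},
\end{equation}
with distribution functions $F_\theta$. They satisfy $|f_\theta-1|\le4^{-d\ell}(\sum_{g<\ell}4^g)^d\le1/3$.

We bound the local oscillation of the error, which will be needed for the Donsker theorem. Define
\[
\osc_T(g)=\sup\big\{|g(x_1,z)-g(x_1',z)|:\ |x_1-x_1'|\le4^{-T},\ z\in[0,1)^{d-1}\big\}\le2\|g\|.
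\]

\begin{prop}\label{prop:gen}
Let $Y$ be a possibly randomized function of the data with finitely many values. Let $\mathcal I(\theta)$ be its Fisher information matrix in the model \eqref{eq:sieve}, and put $\Lambda=\sup_\theta\sum_R|R|\,\mathcal I_{RR}(\theta)$. There is a prior on $\theta$, not depending on $Y$, such that for every estimator $\hat F$ based on $Y$ and every integer $0\le T\le\ell/2$,
\[
\Prob\Big(\osc_T(\hat F-F_\theta)\ge\frac{c\,\ell^{d+1/2}}{(\Lambda+\ell^d16^{d\ell})^{1/2}}\Big)\ge\frac34 .
\]
\end{prop}

The proposition makes no assumption on the form of the constraint. Combining it with bounds on $\Lambda$ and a counting argument gives our first theorem.

\begin{thm}\label{thm:low}
For all $m,n,b$, every estimator $\hat F$ obtained from a blackboard protocol satisfies
\[
\sup_{P\in\cP}\E\|\hat F-F\|\gtrsim\epsilon_{n,m,b}.
\]
\end{thm}

\subsection{Upper bounds}

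We write $[0,x)$ as a union of dyadic boxes, at most one of each shape, and give each shape its own block of machines. If a box typically contains many local observations, a machine sends one bit about a sine or cosine of the count. If boxes are typically empty, it watches a group of them and names an occupied one. In dimension one a deterministic code handles the last few levels.

\begin{thm}\label{thm:up}
There is a constant $\kappa=\kappa(d)$, with $\kappa(1)=0$, such that for all $m,n,b$ some one-round protocol satisfies
\[
\sup_{P\in\cP}\E\|\hat F-F\|\lesssim\frac{1+\delta}{\sqrt N}+\frac{(\log N)^\kappa}{mb}.
\]
\end{thm}

Thus $\epsilon_{n,m,b}$ is the minimax rate for all $m,n,b$ when $d=1$. In every dimension it is the minimax rate when $mb\ge\sqrt N(\log N)^\kappa$. In these cases interaction and shared randomness can improve only the constant.

\subsection{Recovering the empirical process}

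Classical inference needs more than the right rate: the estimator should be first-order equivalent to $F_N$.

\begin{thm}\label{thm:don}
Consider a sequence of triples $(m,n,b)$ with $N\to\infty$.
\begin{enumerate}
\item If there are blackboard protocols with $\sqrt N\|\hat F-F_N\|\to0$ in probability, uniformly over $\cP$, then $\delta\to0$ and $mb/\sqrt N\to\infty$.
\item If $\delta\to0$ and $mb/(\sqrt N(\log N)^\kappa)\to\infty$, then there are one-round protocols with $\sup_{P\in\cP}\E\sqrt N\|\hat F-F_N\|\to0$.
\end{enumerate}
For $d=1$ the necessary and the sufficient conditions coincide.
\end{thm}

\section{Examples}\label{sec:ex}

\subsection{The budget for the centralized rate}
Theorems \ref{thm:low} and \ref{thm:up} give the following threshold.

\begin{cor}
For $d=1$, the rate $N^{-1/2}$ is attainable if and only if
\[
b\gtrsim\sqrt{n/m}+(\log n)^3\qquad\text{and}\qquad b\ge3\log_2\log N-O(1).
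\]
\end{cor}

In dimension $d$ with one observation per machine, the threshold is $(2d+1)\log_2\log N+O(1)$ bits. If $n=N^\gamma$ with $0<\gamma<1/2$, it is of order $(\log N)^{2d+1}$.

\subsection{All quantiles}
Let $d=1$ and consider densities with values in $[1/2,2]$. For two members of this class, $\|F-G\|/2\le\|F^{-1}-G^{-1}\|\le2\|F-G\|$. In either metric an estimator can be replaced by a nearly closest member of the class, which increases its loss by at most a constant factor. All densities used for Theorem \ref{thm:low} belong to the class. Hence $\epsilon_{n,m,b}$ is also the minimax rate for estimating the quantile function uniformly, that is, for estimating $P$ in the $\infty$-Wasserstein distance.

\subsection{Bands and tests}
Under the conditions of Theorem \ref{thm:don}(2), the process $\sqrt N(\hat F-F)$ has the same weak limit as the empirical process. Kolmogorov--Smirnov bands and tests can then be computed from $\hat F$ with their usual asymptotic critical values.

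\section{Concluding remarks and future work}\label{sec:concl}

We have determined the Kolmogorov risk under bit constraints, and the budgets for which Donsker's theorem survives. The answer is complete in dimension one. For $d\ge2$ and $mb<\sqrt N(\log N)^\kappa$, our bounds may differ by a power of $\log N$. Closing this gap involves the uniform metric entropy of classes of multivariate distribution functions, which is linked to the small ball problem for the Brownian sheet \citep{bgl}. Unequal budgets and sharp constants are also left open.

\section{Proof of the lower bounds}\label{sec:plow}

\subsection{Proof of Proposition \ref{prop:gen}}

Let $a=4^{-d\ell}$, and let the $\theta_R$ be independent with density $a^{-1}\cos^2(\pi\theta_R/(2a))$ on $[-a,a]$. The joint density $\rho(\theta,y)$ of $(\theta,Y)$ is continuously differentiable in $\theta$ and has compact support. As in the van Trees inequality \citep{gill}, the matrix $\bar{\mathcal I}=\E[\nabla\log\rho\,\nabla\log\rho^{\top}]$ equals $\E\,\mathcal I(\theta)+\pi^2a^{-2}\mathrm{Id}$. Since $\sum_R|R|=\ell^d$,
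\begin{equation}\label{eq:Lbar}
\bar\Lambda:=\sum_R|R|\,\bar{\mathcal I}_{RR}\le\Lambda+\pi^2\ell^d16^{d\ell}.
\end{equation}

\emph{Step 1: a sum over intervals.}
Put $e=\hat F-F_\theta$ and $\mathbb G=4^{-\ell}\{0,\dots,4^\ell-1\}$. For $z\in\mathbb G^{d-1}$ and $I$ of generation at most $\ell$, let $M_I(z)=\max_{x_1\in I\cap\mathbb G}e(x_1,z)$. For $I$ of generation less than $\ell$, let $D_I(z)=M_{I_4}(z)-M_{I_2}(z)$. Since $M_I=\max_iM_{I_i}$,
\[
M_I-\tfrac14\sum_{i=1}^4M_{I_i}\ge\tfrac14|D_I|.
\]
Multiply by $|I|$ and sum over the generations $T,\dots,\ell-1$. The left side telescopes to the average, over intervals $I$ of generation $T$, of the maximum minus the mean of $e(\cdot,z)$ on $I\cap\mathbb G$. This is at most $\osc_T(e)$. Therefore
\begin{equation}\label{eq:tele}
\osc_T(e)\ge\tfrac14\sum_I|I|\,\E_z|D_I(z)|.
\end{equation}
Here and below, $I$ ranges over these generations and $z$ is uniform on $\mathbb G^{d-1}$.

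\emph{Step 2: each $D_I(z)$ is spread out.}
Fix $I$ and $z$. Define a vector $v$ by $v_{I\times J}=u_J(z)$ for the $(d-1)$-dimensional boxes $J$, with all other coordinates zero. For $d=1$ this is the coordinate vector of $I$.

The primitive $H_I$ of $h_I$ equals $|I|/4$ on $I_2$, and vanishes on $I_4$ and outside $I$. In particular $u_IH_I/|I|=\one_{I_2}/4$. Let $\nu(z)$ be the product, over the coordinates of $z$, of the number of intervals of generation less than $\ell$ whose second quarter contains that coordinate. For $d=1$, $\nu=1$. Replacing $\theta$ by $\theta+tv$ raises $F_\theta(\cdot,z)$ by $t4^{-d}\nu(z)$ on $I_2$ and leaves it unchanged on $I_4$. So, for a fixed value of $Y$, it raises $D_I(z)$ by exactly $t4^{-d}\nu(z)$.

Let $V=v^\top\bar{\mathcal I}v$, and let $\chi_s$ denote truncation to $[-s,s]$. Integration by parts in the direction $v$ and the Cauchy--Schwarz inequality give
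\[
4^{-d}\nu(z)\,\Prob(|D_I(z)|<s)=-\E\big[\chi_s(D_I(z))\,v^\top\nabla\log\rho\big]\le s\sqrt V.
\]
Take $s=s(I,z)=4^{-d}\nu(z)/(8\sqrt V)$, with $s=0$ if $\nu(z)=0$. Then $\Prob(|D_I(z)|<s)\le1/8$. Put
\[
Z_0=\sum_I|I|\,\E_zs(I,z),\qquad Z=\sum_I|I|\,\E_z\big[s(I,z)\one\{|D_I(z)|\ge s(I,z)\}\big].
\]
We have $Z\le Z_0$ and $\E(Z_0-Z)\le Z_0/8$. By Markov's inequality and \eqref{eq:tele}, $\osc_T(e)\ge Z/4\ge Z_0/8$ with probability at least $3/4$.

\emph{Step 3: the intervals share one budget.}
Let $\ell'=\ell-T\ge\ell/2$. Choose $I$ with probability $|I|/\ell'$, independently of $z$, and write $\E_*$ for the expectation over $(I,z)$. The functions $u_J$ are constant on the grid cells and orthogonal, so
\[
\E_*V=\frac1{\ell'}\sum_{I,J}|I|\,2^{1-d}|J|\,\bar{\mathcal I}_{I\times J,I\times J}\le\frac{\bar\Lambda}{\ell'}.
\]
Also $0\le\nu\le\ell^{d-1}$ and $\E_*\nu=(\ell/4)^{d-1}$, whence $\E_*\nu^{2/3}\gtrsim\ell^{2(d-1)/3}$. H\"older's inequality gives $\E_*\nu^{2/3}\le(\E_*[\nu/\sqrt V])^{2/3}(\E_*V)^{1/3}$. Thus
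\[
Z_0\asymp\ell'\,\E_*[\nu/\sqrt V]\gtrsim\ell'\,\ell^{d-1}(\ell'/\bar\Lambda)^{1/2}\asymp\ell^{d+1/2}\bar\Lambda^{-1/2}.
\]
Together with \eqref{eq:Lbar} this proves the proposition. \qed

\subsection{Proof of Theorem \ref{thm:low}}

All bounds below are uniform in the shared seed, so we condition on it. The first lemma applies the argument of \citet{bho} to our sieve.

\begin{lem}\label{lem:trace}
The transcript of a blackboard protocol satisfies $\Lambda\le N2^b$. If $4^{d\ell+1}b\le n$, it also satisfies $\Lambda\le10Nb$.
\end{lem}

\begin{proof}
Given the data, a transcript $y$ has probability $\prod_kq_k(y\mid X^{(k)})$. Here $q_k\in[0,1]$ is the probability that machine $k$ writes its bits of $y$ when the others write theirs. Put $a_k(y,\theta)=\E_\theta q_k(y\mid X^{(k)})$. Whether $a_k$ vanishes does not depend on $\theta$.

The identity $\sum_y\prod_ka_k(y,\theta^{(k)})=1$ holds even if each machine has its own parameter. Differentiating it with respect to two different $\theta^{(k)}$ shows that the vectors $\nabla\log a_k(Y,\theta)$ are uncorrelated. Hence
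\[
\sum_R|R|\,\mathcal I_{RR}(\theta)=\sum_k\E_\theta|s_k(Y)|_2^2,\qquad s_k(y)=\frac{\E_\theta[S\,q_k(y\mid X^{(k)})]}{a_k(y,\theta)},
\]
where $S_R=\sum_{i\le n}|R|^{-1/2}h_R(X_i^{(k)})/f_\theta(X_i^{(k)})$.

If machine $k$ is replaced by fair coin flips, $y$ has probability at least $2^{-b}\prod_{k'\ne k}a_{k'}$. Therefore
\begin{equation}\label{eq:inv}
\E_\theta[1/a_k(Y,\theta)]\le\sum_y\prod_{k'\ne k}a_{k'}(y,\theta)\le2^b.
\end{equation}

For a unit vector $w$, $\langle w,S\rangle$ is a sum of $n$ independent centered variables. Each has variance at most $1$, by orthogonality and $f_\theta\ge1/2$, and each is bounded by $2^{d\ell+1}$. The Cauchy--Schwarz inequality gives $|s_k|_2^2\le n/a_k$, and \eqref{eq:inv} yields the first claim.

Now let $t=\sqrt{b/n}\le2^{-d\ell-1}$. Since $e^x\le1+x+x^2$ for $|x|\le1$, we have $\E_\theta e^{t\langle w,S\rangle}\le e^{nt^2}$. Jensen's inequality and $q_k\le1$ give $e^{t\langle w,s_k\rangle}\le e^{nt^2}/a_k$, so $|s_k|_2\le nt+t^{-1}\log(1/a_k)$. The function $\log^2$ is concave on $[e,\infty)$, so \eqref{eq:inv} implies $\E_\theta\log^2(e/a_k)\le4b^2$. Hence $\E_\theta|s_k|_2^2\le2nb+8nb$.
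\end{proof}

\begin{lem}\label{lem:count}
Let $K\ge mb+2$ and $4^T\le K$. There is a prior on densities with values in $[1/2,3/2]$ under which every blackboard protocol has $\osc_T(\hat F-F)\ge2^{-d-1}/K$ with probability at least $3/4$.
\end{lem}

\begin{proof}
Divide the first axis into $K$ equal intervals. For a uniform $\beta\in\{-1,1\}^K$, let the density be $1+\beta_i/2$ over the left half of the $i$th interval and $1-\beta_i/2$ over its right half. Evaluating at $z=(1/2,\dots,1/2)$ shows that $\osc_T(F_\beta-F_{\beta'})\ge2^{-d}/K$ for $\beta\ne\beta'$. The estimator takes at most $2^{mb}\le2^K/4$ values. For each value, at most one $\beta$ has $\osc_T(\hat F-F_\beta)<2^{-d-1}/K$.
\end{proof}

We now obtain the four terms of $\epsilon_{n,m,b}$, taking $T=0$ throughout.
\begin{enumerate}
\item For $\ell=1$ the sieve has one parameter and $\Lambda\le N$ by data processing. Proposition \ref{prop:gen} gives $N^{-1/2}$.
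\item Take $\ell=\max\{1,\lfloor(\log_2N)/(8d)\rfloor\}$. Then $\ell^d16^{d\ell}\lesssim N$ and $\Lambda\le N2^b$, which gives $(\log N)^{d+1/2}(N2^b)^{-1/2}$.
\item If $n$ is bounded or $b>\sqrt n$, the term $(\log n)^{d+1/2}(Nb)^{-1/2}$ is $O(N^{-1/2})$. Otherwise take $\ell=\lfloor(\log_2n)/(8d)\rfloor$. Then $4^{d\ell+1}b\le n$ and $\ell^d16^{d\ell}\lesssim n$, and the second bound of Lemma \ref{lem:trace} gives this term.
\item Lemma \ref{lem:count} with $K=mb+2$ gives $1/(mb)$. \qed
\end{enumerate}

\section{Proof of the upper bound}\label{sec:pup}

Let $x^{[T]}$ be $x$ with each coordinate truncated after $T$ binary digits, and put $F^{>T}(x)=F(x)-F(x^{[T]})$. Theorem \ref{thm:up} is the case $T=0$ of the following statement.

\begin{prop}\label{prop:fine}
For every integer $T\ge0$ there is a one-round protocol with
\begin{equation}\label{eq:fine}
\sup_{P\in\cP}\E\|\hat F^{>T}-F^{>T}\|\lesssim\frac{2^{-T/3}+\delta+\min(b,L)^{-1/3}}{\sqrt N}+\frac{L^\kappa}{mb},
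\end{equation}
where $\kappa=\kappa(d)$ and $\kappa(1)=0$.
\end{prop}

We may assume that $N$ exceeds any given constant. The final estimator is truncated to $[0,1]$, so an exceptional event contributes at most its probability to the risk.

\subsection{Two reductions}

First, for $d=1$ we may assume that
\begin{equation}\label{eq:red1}
mb\gtrsim\sqrt N\,L^{-3/2}.
\end{equation}
Indeed, let $n_0=mb(b+\lceil\log_2(2mb)\rceil^3)$. At $n=n_0$ the right side of \eqref{eq:fine} is $O(1/(mb))$, so observations beyond the first $n_0$ can be ignored. The inequality $n\le n_0$ implies \eqref{eq:red1}.

Second, for every $d$ we may assume that
\begin{equation}\label{eq:red2}
b\lesssim L^{2d+2}.
\end{equation}
If $b>b_0=L^{2d+2}$, split every machine into $v=\min\{n,\lfloor b/b_0\rfloor\}$ virtual machines, each with $\lfloor n/v\rfloor$ observations and $b_0$ bits. The new total sample size is at least $N/2$. The new total budget is at least $\min\{mb/2,Nb_0\}$, and the new value of $\delta$ is $O(L^{-1/2})$. So \eqref{eq:fine} for the virtual machines implies \eqref{eq:fine} for the original ones, and \eqref{eq:red1} is preserved.

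\subsection{The block protocol}

A \emph{scale} is a vector $j\in\{1,2,\dots\}^d$, and its \emph{level} is $t=|j|=\sum_aj_a$. There are at most $t^{d-1}$ scales of level $t$. The \emph{cells} of scale $j$ are the $2^t$ dyadic boxes with side lengths $2^{-j_a}$. Each has mass at most $\bar p_t=\min\{1,A2^{-t}\}$. We call a level \emph{dense} if $n\bar p_t\ge1$, and \emph{sparse} otherwise.

By the binary expansions of the coordinates, $[0,x)$ is a disjoint union of sets $B_j(x)$. Each $B_j(x)$ is empty or a cell of scale $j$, and it depends only on the first $j_a$ digits of each $x_a$. Moreover
\[
F^{>T}(x)=\sum_{j:\,\max_aj_a>T}P(B_j(x)).
\]
All scales in this sum have level greater than $T$. We estimate the terms of level at most $J$ and drop the others. The dropped terms add up to $O((J+1)^{d-1}2^{-J})$.

Put
\[
t_*=\lceil\log_2(Anb)\rceil,\qquad\bar\delta^2=\frac{t_*^{2d+1}}b+\frac{L^{2d+1}}{2^b}.
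\]
Then $L^{-d-1}\lesssim\bar\delta\lesssim\delta+b^{-1/3}$. For a large constant $\kappa_0=\kappa_0(d)$, let $J$ be the largest integer with
\begin{equation}\label{eq:J}
2^J\le mb\,L^{-\kappa_0}\qquad\text{and}\qquad2^J\le L^{d-1}\sqrt N/\bar\delta.
\end{equation}
Then $J\lesssim L$. If $J<1$, then $mb\lesssim L^{\kappa_0}$. In that case \eqref{eq:fine} is trivial for $d\ge2$ and $\kappa\geq\kappa_0$, and for $d=1$ the case is excluded by \eqref{eq:red1}. So assume $J\ge1$.

Every scale of level $t\le J$ receives its own block of $m_j=\lfloor mw_t/t^{d-1}\rfloor$ machines, where
\[
w_t=\frac1{10}\Big(\frac1{t^2}+\frac{\one\{t\le t_*\}}{t_*}+\frac{\one\{t>t_*\}}{(t-t_*)^2}+\frac1J+\frac1{(J+1-t)^2}\Big),
\]
with the third term equal to zero for $t\le t_*$. These weights sum to less than one. A machine in the block serves $\beta_t$ cells, as follows.
\begin{itemize}
\item If $t\le t_*$, then $\beta_t=\min\{b,2^t\}$ and the machine spends one bit per cell. It uses Lemma \ref{lem:dense} at dense levels, and Lemma \ref{lem:sparse} with groups of one cell at sparse levels.
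\item If $t>t_*$, then $\beta_t=\min\{2^b-1,\lfloor2^t/(An)\rfloor\}\ge b$. The cells are divided into $\lceil2^t/\beta_t\rceil$ groups of at most $\beta_t$ cells, each group having mass at most $1/n$. The machine serves one group, using Lemma \ref{lem:sparse}.
\end{itemize}
Spreading the machines evenly, each cell of scale $j$ is served by
\begin{equation}\label{eq:M}
M_j\asymp m_j\beta_t2^{-t}\gtrsim L^{-d}\min\{m,mb2^{-J}\}\gtrsim L^{\kappa_0-3d-2}
\end{equation}
distinct machines, where we used \eqref{eq:red2} and \eqref{eq:J}. For large $\kappa_0$ this meets the requirements of both lemmas.

\subsection{The error of the block protocol}

By the two lemmas, the error for a cell is a sum $\xi$ of independent centered terms, plus a remainder. For fixed $x$, different scales use different machines. Hence the sum of the $\xi$ over the cells $B_j(x)$ again has independent terms. The scales of level $t$ contribute a variance of at most
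\[
V_t\lesssim\sum_{|j|=t}\frac{2^{-t}}{nM_j}\lesssim\frac{t^{2d-2}}{Nw_t\beta_t}.
\]
Let $\mathcal T$ be a set of levels with maximum $\bar t$, and let $Q$ bound the individual terms at these levels. As $x$ varies, at most $2^{d\bar t}$ different sums occur. By Bernstein's inequality, the expected supremum of their absolute values is at most a constant times
\begin{equation}\label{eq:bern}
\Big(\bar t\sum_{t\in\mathcal T}V_t\Big)^{1/2}+\bar t\,Q.
\end{equation}

We divide the levels $T<t\le J$ into four ranges and first bound the square root term.
\begin{enumerate}
\item[(a)] $2^t\le b$. Here $\beta_t=2^t$ and $w_t\gtrsim t^{-2}$. Treating each level separately gives $\sum_{t>T}(t^{2d+1}2^{-t}/N)^{1/2}\lesssim2^{-T/3}/\sqrt N$.
\item[(b)] $2^t>b$ and $t\le t_*$. Here $\beta_t=b$ and $w_t\gtrsim1/t_*$. Treating these levels together gives $(t_*^{2d+1}/(Nb))^{1/2}$.
\item[(c)] $t>t_*$ and $\beta_t<2^b-1$. Here $\beta_t\gtrsim b2^{t-t_*}$ and $w_t\gtrsim(t-t_*)^{-2}$. Treating each level separately gives a total of order at most $(t_*^{2d-1}/(Nb))^{1/2}$.
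\item[(d)] $t>t_*$ and $\beta_t=2^b-1$. Here $w_t\gtrsim1/J$. Treating these levels together gives $(L^{2d+1}/(N2^b))^{1/2}$.
\end{enumerate}
The total is $O((2^{-T/3}+\bar\delta)/\sqrt N)$. It remains to bound the terms $\bar tQ$ and the remainders.

At a dense level, write $\tau=(\bar p_t/n)^{1/2}$. Both contributions are $O(L\tau/M_j)$ per scale, and $\tau^2/M_j\lesssim L^d/N$. There are $O(L^d)$ scales. By \eqref{eq:M}, the total is $O(L^{-d-1}/\sqrt N)=O(\bar\delta/\sqrt N)$ for large $\kappa_0$. There are $O(N)$ cells, so the exceptional events of Lemma \ref{lem:dense} have total probability $O(N^{-2})$.

At a sparse level the remainders are $O(N^{-3})$, and $Q\lesssim L^2/(nM_j)$. In ranges (a)--(c) we have $\beta_t\gtrsim2^t/n$, so $nM_j\gtrsim m_j$ and $Q\lesssim L^{d+2}/m$. A sparse level exists only if $n\le2^J\le mbL^{-\kappa_0}$, in which case
\[
\frac1m=\frac1{\sqrt N}\sqrt{\frac nm}\lesssim\frac{L^{d+1-\kappa_0/2}}{\sqrt N}.
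\]
So these terms are also $O(\bar\delta/\sqrt N)$ for large $\kappa_0$. In range (d) we use $w_t\gtrsim(J+1-t)^{-2}$ and \eqref{eq:J} to get
\[
JQ\lesssim L^3\max_{t\le J}\frac{t^{d-1}2^t}{Nw_t2^b}\lesssim\frac{L^{d+2}2^J}{N2^b}\le\frac{L^{2d+1}}{2^b\bar\delta\sqrt N}\le\frac{\bar\delta}{\sqrt N}.
\]

The levels up to $J$ are therefore estimated with risk $O((2^{-T/3}+\bar\delta)/\sqrt N)$. By the maximality of $J$, the dropped terms are $O(\bar\delta/\sqrt N+L^{\kappa_0+d-1}/(mb))$. This proves Proposition \ref{prop:fine} for $d\ge2$.

\subsection{The last levels in dimension one}

Let $d=1$. Run the block protocol on half of the machines, which affects only constants. If $J+1$ violates the second inequality in \eqref{eq:J}, the dropped terms are $O(\bar\delta/\sqrt N)$ and we are done.

Otherwise $2^J\asymp mbL^{-\kappa_0}$, and so $mb\lesssim\sqrt NL^{\kappa_0+2}$. Then $n\gtrsim\sqrt NL^{-\kappa_0-2}$, so that $t_*\gtrsim L$ and $\bar\delta^2\gtrsim L^3/b$. Put
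\[
\alpha=\bar\delta/\sqrt N+1/(mb),\qquad J'=\lfloor\log_2(1/\alpha)\rfloor.
\]
The levels beyond $J'$ contribute $O(\alpha)$. We estimate the levels $J<t\le J'$ with the other half of the machines. Index them by $s=J'+1-t$. Then $1\le s\lesssim\log L$ and $2^{-t}\asymp\alpha2^s$.

Give level $t$ a block of $\lfloor m/(4s^2)\rfloor$ machines, each spending one bit on each of $b$ cells. This is possible, since $b\le2^t$ by \eqref{eq:red1} and \eqref{eq:red2}. Every cell is served by $M\ge\mu/8-1$ machines, where $\mu=mb/(s^22^t)$. We have
\begin{equation}\label{eq:mu}
\mu\ge\frac{2^{s-1}}{s^2},\qquad\frac{2^{-t}}{n\mu}=\frac{s^2}{Nb}\lesssim\frac{s^2\alpha^2}{L^3}.
\end{equation}

Suppose first that $\mu\ge L^{3/2}$. By \eqref{eq:red1} and \eqref{eq:red2}, $n\lesssim mbL^7$. So at a dense level $\log(2n\bar p_t)\lesssim\log L$, and Lemma \ref{lem:dense} applies. At a sparse level Lemma \ref{lem:sparse} applies with groups of one cell. In both cases Bernstein's inequality and \eqref{eq:mu} bound the expected maximal error over the cells, outside the exceptional events, by a constant times
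\[
\Big(\frac{L2^{-t}}{n\mu}\Big)^{1/2}+\frac{L^3}{n\mu}\lesssim\frac{s\alpha}L+s^22^{-s}\alpha.
\]

Suppose next that $\mu<L^{3/2}$. With probability at least $1-1/N$, every machine's relative frequency of every cell at these levels is within
\[
\eta_t=C\big((L2^{-t}/n)^{1/2}+L/n\big)
\]
of the mass of the cell. By \eqref{eq:mu}, $2^{-t}/n\lesssim s^2\alpha^2L^{-3/2}$, and hence $\eta_t\lesssim s\alpha L^{-1/4}+s^22^{-s}\alpha$. Lemma \ref{lem:code} then gives, for all cells of level $t$, an error of order at most
\[
\eta_t+2^{-t-M/4}\lesssim\eta_t+\alpha2^{s-c2^s/s^2}.
\]

Summing over $s\lesssim\log L$, these levels contribute $O(\alpha)$ in total. The exceptional probability is $O(1/N)=O(\alpha)$. This completes the proof of Proposition \ref{prop:fine} and of Theorem \ref{thm:up}. \qed

\section{Proof of Theorem \ref{thm:don}}\label{sec:pdon}

We use the standard maximal inequality for Vapnik--Chervonenkis classes \citep[Sections 3.5--3.6]{gn}. If $P_N$ is the empirical measure, $0<\sigma\le1$, and $B$ ranges over boxes, then
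\begin{equation}\label{eq:vc}
\E\sup_{B:\,P(B)\le\sigma^2}|P_N(B)-P(B)|\lesssim\sigma\sqrt{\frac{\log(2/\sigma)}N}+\frac{\log(2/\sigma)}N.
\end{equation}

\emph{Necessity.}
The increments in the definition of $\osc_T$ correspond to boxes of mass at most $A4^{-T}$. By \eqref{eq:vc} and the hypothesis, for any sequence $T\to\infty$ with $T\lesssim L$,
\begin{equation}\label{eq:equi}
\sqrt N\osc_T(\hat F-F)\to0\quad\text{in probability, uniformly over }\cP.
\end{equation}

Suppose that $2^b\lesssim(\log N)^{2d+1}$ along a subsequence. Take $\ell$ as in item 2 of the proof of Theorem \ref{thm:low}, and $T=\lfloor\ell/2\rfloor$. Then Proposition \ref{prop:gen} and Lemma \ref{lem:trace} contradict \eqref{eq:equi}. Hence $2^b/(\log N)^{2d+1}\to\infty$, and in particular $b\to\infty$.

If $b\lesssim(\log n)^{2d+1}$ along a subsequence, then $n\to\infty$ and eventually $b\le\sqrt n$ along it. The choice of $\ell$ in item 3 gives the same contradiction.

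Finally, if $mb\le C\sqrt N$ along a subsequence, Lemma \ref{lem:count} with $K=\lceil C\sqrt N\rceil+2$ and $T=\lfloor\log_4K\rfloor$ contradicts \eqref{eq:equi}.

\emph{Sufficiency.}
Fix $T$ and $0<\gamma<1/2$. Since $\delta\to0$, we have $b/\log(n+1)\to\infty$. So eventually $b/2$ bits suffice to send the exact counts of the $2^{dT}$ dyadic cubes of side $2^{-T}$. We distinguish two cases.
\begin{itemize}
\item If $b\ge L^{2d+2}$, every machine sends these counts and uses its other $\lfloor b/2\rfloor$ bits for Proposition \ref{prop:fine}.
\item If $b<L^{2d+2}$, then $m\gtrsim\sqrt NL^{-2d-2}$ is large. We let $\lceil\gamma m\rceil$ machines run Proposition \ref{prop:fine}, and the others send the counts.
\end{itemize}
Let $F'$ be the empirical distribution function of the observations that were counted, and set $\hat F(x)=F'(x^{[T]})+\hat F^{>T}(x)$. With $F_N^{>T}(x)=F_N(x)-F_N(x^{[T]})$,
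\[
\|\hat F-F_N\|\le\|F'-F_N\|+\|\hat F^{>T}-F^{>T}\|+\|F^{>T}-F_N^{>T}\|.
\]

The first term vanishes in the first case. In the second case it has expectation $O(\sqrt{\gamma/N})$ for large $N$, by \eqref{eq:vc} with $\sigma=1$ applied to the two parts of the sample. Proposition \ref{prop:fine} bounds the second term. For the third, $[0,x)\setminus[0,x^{[T]})$ is a disjoint union of $d$ boxes of mass at most $A2^{-T}$, so \eqref{eq:vc} applies. Under our hypotheses we obtain
\[
\limsup_{N\to\infty}\ \sup_{P\in\cP}\E\sqrt N\|\hat F-F_N\|\lesssim\sqrt\gamma+\gamma^{-1/2}2^{-T/3}.
\]
The right side can be made arbitrarily small, and a diagonal argument finishes the proof. \qed

\section{Auxiliary lemmas}\label{sec:aux}

In this section $N$ is larger than a suitable constant, and $M$ machines with $n\le N$ observations each are used to estimate the mass $p$ of a cell.

Localizing a parameter with periodic messages at geometrically spaced frequencies goes back to phase estimation \citep{kitaev}. A Gray code version is used for Gaussian means by \citet{caiwei}. Lemmas \ref{lem:dense} and \ref{lem:code} are variants of this idea. Restricting a machine to a group of cells and reporting an observation in it is familiar from discrete distribution estimation \citep{aclst}. Lemma \ref{lem:sparse} arranges this so that the estimator is linear and almost unbiased.

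\begin{lem}[Dense cells]\label{lem:dense}
Suppose that $p\le\bar p\le1$, where $\bar p$ is known and $n\bar p\ge1$. Put $\tau=(\bar p/n)^{1/2}$. If $M\ge CL\log(2n\bar p)$, then one bit per machine yields an estimator $\hat p=p+\xi+\zeta$ with the following properties. The term $\xi$ is a sum of independent centered variables, one per machine, each bounded by $C\tau/M$. With probability at least $1-N^{-3}$, $|\zeta|\le C\tau L/M$.
\end{lem}

\begin{proof}
The local count $S$ is binomial, so $\chi_\lambda(p):=\E e^{i\lambda S}=w^n$ with $w=1-p+pe^{i\lambda}$. Let $\lambda_0=(n\bar p)^{-1/2}$ and $0<\lambda\le\lambda_0$. Since $|w|^2=1-2p(1-p)(1-\cos\lambda)$, we have $|\chi_\lambda(p)|\ge1/2$ for $p\in[0,\bar p]$. The phase $\phi_\lambda(p)=n\arg w$ has derivative $n\sin\lambda/|w|^2$. On $[0,1]$ this derivative lies between $\frac45n\lambda$ and $\frac43n\lambda$. On $[-1,2]$ it lies between $\frac4{15}n\lambda$ and $\frac43n\lambda$, and $|\phi_\lambda''|\lesssim n\lambda$.

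Use the frequencies $\lambda_r=2^{-r}\lambda_0$ for $0\le r\le r_0=\lceil\log_2\sqrt{n\bar p}\,\rceil$. Assign half of the machines to $\lambda_0$ and divide the rest equally among the other frequencies. At each frequency, half of the machines send a random sign with conditional mean $\cos(\lambda_rS)$, and the other half send one with conditional mean $\sin(\lambda_rS)$. Averaging gives estimates $\hat\chi_r$. By Hoeffding's inequality, with probability at least $1-N^{-3}$,
\[
|\hat\chi_r-\chi_{\lambda_r}(p)|\le\tfrac1{10}\ \text{ for all }r,\qquad|\hat\chi_0-\chi_{\lambda_0}(p)|\lesssim\sqrt{L/M}.
\]
We work on this event.

Choose any $p'\in[0,\bar p]$ with $|\hat\chi_r-\chi_{\lambda_r}(p')|\le1/10$ for all $r$. We claim that $|p'-p|\le\tau=1/(n\lambda_0)$. If not, then since $n\lambda_{r_0}\bar p\le1$, some $r$ has $1<n\lambda_r|p'-p|\le2$. The two phases at this frequency differ by an amount in $[4/5,8/3]$. Hence $|\chi_{\lambda_r}(p')-\chi_{\lambda_r}(p)|\ge\sin(2/5)>1/5$, a contradiction.

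It follows that $|\phi_{\lambda_0}(p')-\phi_{\lambda_0}(p)|\le4/3$. So the value of $\arg\hat\chi_0$ nearest to $\phi_{\lambda_0}(p')$ is the one within $\arcsin(1/5)<4/15$ of $\phi_{\lambda_0}(p)$. Let $\hat p\in[-1,2]$ be its preimage under $\phi_{\lambda_0}$, which exists because $n\lambda_0\ge1$.

On our event $\hat p=G(\hat\chi_0)$. Here $G$ is a nonrandom function on the disc of radius $1/10$ around $\chi_{\lambda_0}(p)$, and it takes the value $p$ at the center. Its first and second derivatives are $O(\tau)$. Let $\xi$ be the linear term of the Taylor expansion of $G$ at the center, evaluated at $\hat\chi_0$. Then $\xi$ and the remainder $\zeta$ have the stated properties.
\end{proof}

\begin{lem}[Sparse cells]\label{lem:sparse}
Consider a group of $g$ disjoint cells of total mass $p_G\le1/n$. If $M\ge6L$, then one symbol from $\{0,\dots,g\}$ per machine yields, for every cell of the group with mass $p$, an estimator $\hat p=p+\xi+O(N^{-3})$. The term $\xi$ is a sum of independent centered variables, one per machine, each bounded by $CL^2/(nM)$, and $\E\xi^2\lesssim p/(nM)$.
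\end{lem}

\begin{proof}
For $r=1,\dots,3L$, assign $M_r=\lceil M/(4r^2)\rceil$ machines to rank $r$. This uses at most $M$ machines. A machine of rank $r$ names the cell containing the $r$th of its observations that fall in the group, and sends $0$ if there are fewer than $r$. Let $\hat p$ be $1/n$ times the sum over $r$ of the fraction of rank $r$ machines that name the given cell.

We may assume $p_G>0$. With $W\sim\mathrm{Bin}(n,p_G)$, a machine of rank $r$ names the cell with probability $\Prob(W\ge r)\,p/p_G\le np/r!$. Since $\sum_{r\ge1}\Prob(W\ge r)=np_G$, the bias is at most $\sum_{r>3L}1/r!\lesssim N^{-3}$. The variance is at most
\[
\sum_r\frac{np}{r!\,n^2M_r}\le\frac{4p}{nM}\sum_r\frac{r^2}{r!}.
\]
Each machine contributes at most $1/(nM_r)\le36L^2/(nM)$ to $\hat p$.
\end{proof}

\begin{lem}[A deterministic code]\label{lem:code}
Let $\bar p$ and $\eta$ be known, and let $p\in[0,\bar p]$. Suppose that each of $M\ge0$ machines holds a number within $\eta$ of $p$. Then one bit per machine determines $p$ up to an error of $\max\{8\eta,\ \bar p\,2^{-\lfloor M/4\rfloor}\}$.
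\end{lem}

\begin{proof}
For each $0\le r<\lfloor M/4\rfloor$ and $u\in\{0,1,2,3\}$, one machine sends the sign of $\sin(\pi2^rz/\bar p+u\pi/4)$, where $z$ is its number. Output any $p'\in[0,\bar p]$ for which all the bits could have come from numbers within $\eta$ of $p'$.

Suppose that $|p'-p|$ exceeds the stated bound. Then for some available $r$, the phases $\pi2^rp/\bar p$ and $\pi2^rp'/\bar p$ differ by an amount in $(\pi/2,\pi]$. Between them lies a multiple of $\pi/4$ whose distance from each is in $[\pi/8,7\pi/8]$. One of the four sine functions changes sign at this phase. A perturbation of size $\eta$ moves a phase by at most $\pi\eta/|p'-p|<\pi/8$. So the corresponding bit cannot be consistent with both $p$ and $p'$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Aamand et al.(2025)]{aamand}
A. Aamand, F. Boninsegna, A. Gentle, J. Imola and R. Pagh. Lightweight protocols for distributed private quantile estimation. arXiv:2502.02990, 2025.

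\bibitem[Acharya et al.(2021a)]{aclst}
J. Acharya, C. L. Canonne, Y. Liu, Z. Sun and H. Tyagi. Distributed estimation with multiple samples per user: sharp rates and phase transition. In \emph{NeurIPS}, 2021.

\bibitem[Acharya et al.(2021b)]{acst}
J. Acharya, C. L. Canonne, A. V. Singh and H. Tyagi. Optimal rates for nonparametric density estimation under communication constraints. arXiv:2107.10078, 2021.

\bibitem[Bairaktari et al.(2026)]{bdl}
K. Bairaktari, M. E. Dahl and K. G. Larsen. The binary tree mechanism is optimal for differentially private continual counting. arXiv:2607.00876, 2026.

\bibitem[Barnes et al.(2019)]{bho}
L. P. Barnes, Y. Han and A. \"Ozg\"ur. Lower bounds for learning distributions under communication constraints via Fisher information. arXiv:1902.02890, 2019.

\bibitem[Blei et al.(2007)]{bgl}
R. Blei, F. Gao and W. V. Li. Metric entropy of high dimensional distributions. \emph{Proceedings of the American Mathematical Society}, 135, 2007.

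\bibitem[Braverman et al.(2016)]{braverman}
M. Braverman, A. Garg, T. Ma, H. L. Nguyen and D. P. Woodruff. Communication lower bounds for statistical estimation problems via a distributed data processing inequality. In \emph{STOC}, 2016.

\bibitem[Cai and Wei(2020)]{caiwei}
T. T. Cai and H. Wei. Distributed Gaussian mean estimation under communication constraints: optimal rates and communication-efficient algorithms. arXiv:2001.08877, 2020.

\bibitem[Cormode et al.(2019)]{cormode}
G. Cormode, T. Kulkarni and D. Srivastava. Answering range queries under local differential privacy. \emph{Proceedings of the VLDB Endowment}, 12, 2019.

\bibitem[Donsker(1952)]{donsker}
M. D. Donsker. Justification and extension of Doob's heuristic approach to the Kolmogorov--Smirnov theorems. \emph{Annals of Mathematical Statistics}, 23, 1952.

\bibitem[Dvoretzky et al.(1956)]{dkw}
A. Dvoretzky, J. Kiefer and J. Wolfowitz. Asymptotic minimax character of the sample distribution function and of the classical multinomial estimator. \emph{Annals of Mathematical Statistics}, 27, 1956.

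\bibitem[Edmonds et al.(2020)]{enu}
A. Edmonds, A. Nikolov and J. Ullman. The power of factorization mechanisms in local and central differential privacy. In \emph{STOC}, 2020.

\bibitem[Gill and Levit(1995)]{gill}
R. D. Gill and B. Y. Levit. Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli}, 1, 1995.

\bibitem[Gin\'e and Nickl(2016)]{gn}
E. Gin\'e and R. Nickl. \emph{Mathematical Foundations of Infinite-Dimensional Statistical Models}. Cambridge University Press, 2016.

\bibitem[Harrison and Leeman(2026)]{hl}
C. Harrison and E. Leeman. Tight lower bounds for differentially private continual counting. arXiv:2609.17650, 2026.

\bibitem[Huang and Yi(2017)]{huangyi}
Z. Huang and K. Yi. The communication complexity of distributed epsilon-approximations. \emph{SIAM Journal on Computing}, 46, 2017.

\bibitem[Kiefer(1961)]{kiefer}
J. Kiefer. On large deviations of the empiric d.f. of vector chance variables and a law of the iterated logarithm. \emph{Pacific Journal of Mathematics}, 11, 1961.

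\bibitem[Kitaev(1995)]{kitaev}
A. Yu. Kitaev. Quantum measurements and the Abelian stabilizer problem. arXiv:quant-ph/9511026, 1995.

\bibitem[Liu et al.(2026)]{liu}
Y. Liu, X. Chang and Q. Hu. Sharp critical rates for locally private distribution estimation. arXiv:2611.01289, 2026.

\bibitem[Szab\'o and van Zanten(2020)]{svz}
B. Szab\'o and H. van Zanten. Adaptive distributed methods under communication constraints. \emph{Annals of Statistics}, 48, 2020.

\bibitem[Yuan et al.(2025)]{yuan}
D. Yuan, T. Guo and Z. Huang. Distributed nonparametric estimation: from sparse to dense samples per terminal. arXiv:2501.07879, 2025.

\bibitem[Zaman and Szab\'o(2022)]{zs}
A. Zaman and B. Szab\'o. Distributed nonparametric estimation under communication constraints. arXiv:2204.10373, 2022.

\bibitem[Zhang et al.(2013)]{zhang}
Y. Zhang, J. C. Duchi, M. I. Jordan and M. J. Wainwright. Information-theoretic lower bounds for distributed statistical estimation with communication constraints. In \emph{NIPS}, 2013.

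\bibitem[Zhu and Lafferty(2018)]{zhu}
Y. Zhu and J. Lafferty. Distributed nonparametric regression under communication constraints. In \emph{ICML}, 2018.

\end{thebibliography}
\end{document}
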